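\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Excited $\bm{c\bar cq\bar q}$ tetraquarks with dynamical color and their breakup at hadron colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact color excitation of the $X(3872)$ has been predicted near 4.0 GeV by solving the quark model with the color wave function frozen to octet--octet. We remove that constraint and study the same Coulomb, linear and hyperfine Hamiltonian analytically.
The frozen state is never an eigenstate. For many colors it becomes a free $D\bar D^\ast$ wave packet, whose line shape we obtain exactly.
Long-lived excitations nevertheless exist for three colors and all quark masses, and we construct two families at large orbital angular momentum $L$. The first is a true color excitation, a rotating rectangle that is 99.7\% octet--octet. It survives for a number of revolutions growing at least as $\ln L$, and as a power of $L$ if the heavy quark is heavy enough. The second is a diquark--antidiquark Regge trajectory. Its lifetime grows at least exponentially in $L$, with an explicit exponent, and we determine its masses up to a vanishing error.
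The breakup rates in a gluon medium follow in all three cases. These results are asymptotic, and do not decide whether the three-color $S$-wave has a pole near 4.0 GeV.
\end{abstract}

\maketitle

\noindent\emph{Introduction}.\,---\,
The $X(3872)$~\cite{Belle} lies at the $D^0\bar D^{\ast0}$ threshold, and it is still debated whether its quarks form two mesons or a compact state. Its prompt yield, relative to that of the $\psi(2S)$, decreases with event multiplicity~\cite{LHCb}. Excited partners would help to identify its structure.

Gordillo, De Soto and Segovia described the $X(3872)$ as a $c\bar cq\bar q$ state with a color-singlet $c\bar c$ pair, using diffusion Monte Carlo~\cite{GDS1}. They then fixed the color to the orthogonal octet--octet vector and obtained $1^{++}$ levels at 4000 and 4008 MeV~\cite{GDS2}. They interpreted these as bound diquark--antidiquark states of Born-Oppenheimer type~\cite{Braaten}, and expected them to be suppressed with multiplicity at least as strongly as the $X(3872)$.

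The Hamiltonian does not conserve that color vector. With both color channels it has a two-meson continuum~\cite{RVV}, which numerical calculations can miss~\cite{Meng}. The question is then whether any long-lived excitation remains. Present answers come from numerical complex scaling~\cite{Yang} or from Born-Oppenheimer potentials taken as input~\cite{BO}. Analytic work on heavy quarks with many colors finds binding for $QQ\bar q\bar q$, but does not treat metastable states systematically~\cite{Allaman}.

The idea that angular momentum protects colored clusters goes back to Chan and H{\o}gaasen~\cite{Chan}. It was examined with harmonic forces in Ref.~\cite{Gavela} and in a simplified flip-flop model in Ref.~\cite{Bicudo}. The closest existence result is that of Cai and Cohen~\cite{Cai}, who argued that hidden-flavor tetraquarks of large angular momentum become narrow in the heavy-quark limit. We know of no proof at finite quark masses, for the four-body problem with linear confinement and both color channels.

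This letter gives such a proof, separately for octet--octet and for diquark--antidiquark states. We first determine what the frozen state of Ref.~\cite{GDS2} is.

\medskip
\noindent\emph{Theoretical formalism}.\,---\,
Particles $1,2,3,4$ are $c,q,\bar c,\bar q$, with arbitrary masses $m_c=M\ge m_q=m$. In the center-of-mass frame, up to an additive constant,
\begin{equation}
H=T+\sum_{i<j}G_{ij}v_{ij}+U(r_{24})\,,\qquad
v_{ij}=\lambda r_{ij}-\frac{\kappa}{r_{ij}}+\kappa_{ij}\,e^{-r_{ij}^2/b_{ij}^2}\,\bm\sigma_i\cdot\bm\sigma_j\,.
\label{H}
\end{equation}
Here $T$ is the kinetic energy, $G_{ij}=-t_i^at_j^a/C_F$ and $\lambda>0$. The positive constants $\kappa_{ij}$ and $b_{ij}$ depend only on the masses of the pair~\cite{SB}. The Goldstone-boson exchange $U$ is a finite sum of central, color-independent Yukawa terms. Orbital angular momentum and spin are separately conserved. We take $S=S_z=1$ and either isospin. For $N$ colors we keep $v_{ij}$ fixed and scale $U$ as $1/N$. The symbol $\lesssim$ hides constants independent of $N$, $L$ and time.

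Define
\begin{equation}
A=r_{13}+r_{24}\,,\qquad B=r_{14}+r_{23}\,,\qquad C=r_{12}+r_{34}\,,
\end{equation}
and let $\mathcal A,\mathcal B,\mathcal C$ be the same sums of the $v_{ij}$. The two pairs in each sum share one color matrix. Let $|1\rangle=|1_{c\bar c}1_{q\bar q}\rangle$ and $|1'\rangle=|1_{c\bar q}1_{q\bar c}\rangle$, so that $\langle1|1'\rangle=1/N$. With $\epsilon=1/(N^2-1)$,
\begin{equation}
G_A=\epsilon\,(N^2|1\rangle\langle1|-1)\,,\qquad
G_B=\epsilon\,(N^2|1'\rangle\langle1'|-1)\,,\qquad
G_C=1-G_A-G_B\,.
\label{G}
\end{equation}
The octet--octet vector is defined by $|1'\rangle=N^{-1}|1\rangle+\sqrt{1-N^{-2}}\,|8\rangle$. We write $H=T+\lambda V+W$, where $\|W\|\lesssim\sum1/r_{ij}$ pointwise and, in the basis $(|1\rangle,|8\rangle)$,
\begin{equation}
V=G_AA+G_BB+G_CC=
\begin{pmatrix}A&\sqrt\epsilon\,(B-C)\\ \sqrt\epsilon\,(B-C)&B+\epsilon(2C-A-B)\end{pmatrix}.
\label{V}
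\end{equation}

The triangle inequality gives $A\le B+C$ and its permutations. Since $G_A,G_B,G_C\le1$,
\begin{equation}
2V=(B+C-A)(1-G_A)+(A+C-B)(1-G_B)+(A+B-C)(1-G_C)\ge0\,.
\end{equation}
Hardy's inequality, $\|f/|\bm Y+\bm a|\|\le2\|\nabla_Yf\|$, gives $\pm W\le\delta T+O(1/\delta)$ for all $\delta>0$. Thus $H$ is bounded below, and is defined by its quadratic form. We shall also use
\begin{equation}
0\le|\bm Y+\bm a|-Y-\hat{\bm Y}\cdot\bm a\le\frac{a^2}{2Y}\,,
\label{taylor}
\end{equation}
whose upper bound follows from $2Y|\bm Y+\bm a|\le Y^2+|\bm Y+\bm a|^2$.

\medskip
\noindent\emph{The frozen octet--octet state}.\,---\,
Freezing the color replaces $H$ by
\begin{equation}
H_8=\langle8|H|8\rangle=T+\mathcal B+\epsilon(2\mathcal C-\mathcal A-\mathcal B)+U\,.
\end{equation}
Its linear part is at least $\lambda[(1-2\epsilon)B+\epsilon C]$, which grows in every direction. Its spectrum is therefore discrete for all parameters, so a finite size is no evidence of binding. Let $\psi_8$ be its lowest $1^{++}$ eigenfunction with $L=0$, let $E_8$ be the eigenvalue, and put $X'=\psi_8|8\rangle$.

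Two facts hold for every $N\ge3$. First, $X'$ is not an eigenstate of $H$, because
\begin{equation}
(H-E_8)X'=\sqrt\epsilon\,(\mathcal B-\mathcal C)\psi_8|1\rangle\ne0\,.
\label{leak}
\end{equation}
Indeed, the determinant of the spin matrix $\mathcal B-\mathcal C$ is real analytic away from collisions. It is nonzero on large dilations of a configuration with $B\ne C$, and hence almost everywhere.

Second, exchanging the positions and spins of $q$ and $\bar q$ preserves the quantum numbers and adds $(1-3\epsilon)(\mathcal C-\mathcal B)$ to $H_8$. The variational principle gives $\langle\mathcal B\rangle\le\langle\mathcal C\rangle$. Equality would make $\psi_8$ a ground state of both operators, contradicting Eq.~\eqref{leak}. Thus $\langle v_{c\bar q}\rangle<\langle v_{cq}\rangle$: as measured by the potential, the state pairs into mesons more tightly than into diquarks.

Mesons are free at large $N$~\cite{Witten}, and in that limit the evolution of $X'$ can be found. Let $\bm Y$ join the centers of mass of $c\bar q$ and $q\bar c$, with momentum $\bm p$ and reduced mass $\mu_R=(M+m)/2$. Let $E_0$ be the $D\bar D^\ast$ threshold, and $\Phi$ the internal $D\bar D^\ast$ wave function that is even under charge conjugation. The operator $p^2/2\mu_R+2\epsilon\lambda Y$ has an Airy ground state $f_0$ of energy $z_1\omega$, where $z_1=2.338\ldots$ and
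\begin{equation}
\omega=\left[(2\epsilon\lambda)^2/(M+m)\right]^{1/3}\sim N^{-4/3}\,.
\end{equation}

\smallskip
\noindent\textbf{Result 1.} \emph{As $N\to\infty$, $E_8=E_0+z_1\omega+O(N^{-2})$ and, with a suitable phase,}
\begin{equation}
\left\|e^{-i(H-E_0)t}X'-\Phi f_t|1'\rangle\right\|\lesssim N^{-1/3}(1+\omega|t|)\,,\qquad f_t=e^{-itp^2/2\mu_R}f_0\,.
\label{free}
\end{equation}
\emph{The distribution of $x=(H-E_0)/\omega$ in $X'$ converges to the one with density}
\begin{equation}
\frac{1}{\pi\sqrt x\,\mathrm{Ai}'(-z_1)^2}\left[\int_0^\infty\mathrm{Ai}(y-z_1)\sin(\sqrt x\,y)\,dy\right]^2,\qquad x>0\,.
\label{shape}
\end{equation}
\emph{The weight of $X'$ in any energy interval of length $o(\omega)$ tends to zero.}
\smallskip

In particular, no bound state, and no resonance with the usual width $O(1/N^2)$, retains a finite part of $X'$.

To prove this, write $T+\mathcal B=E_0+h+p^2/2\mu_R$, where $h\ge0$ is the internal Hamiltonian of the two mesons. Put $K=h+p^2/2\mu_R+2\epsilon\lambda Y$. In our sector the kernel of $h$ consists of the functions $\Phi f(Y)$, and the gap of $h$ does not depend on $N$. For large $N$, $K$ therefore has the unique ground state $\Phi f_0$ and a gap of order $\omega$.

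We have $|2C-A-2Y|\le3B$, and both $B$ and $\pm\mathcal B$ are $\lesssim h+1$. By Hardy's inequality, the Coulomb and hyperfine terms between the mesons are $\lesssim p^2+1$ in modulus, and $\pm U\lesssim\sqrt\epsilon\,p^2$. Hence
\begin{equation}
\pm(H_8-E_0-K)\lesssim\sqrt\epsilon\,K+\epsilon\,.
\end{equation}
This gives the value of $E_8$, and also $\langle\psi_8|K|\psi_8\rangle\le z_1\omega+O(\epsilon)$. The gap then implies $\|\psi_8-\Phi f_0\|^2\lesssim\epsilon/\omega\sim N^{-2/3}$. Since $|8\rangle-|1'\rangle=O(1/N)$, Eq.~\eqref{free} holds at $t=0$.

By Eq.~\eqref{G}, $G_B|1'\rangle=|1'\rangle$, while $G_A|1'\rangle=-G_C|1'\rangle$ has norm $\sqrt\epsilon$. Therefore
\begin{equation}
(H-E_0-i\partial_t)\,\Phi f_t|1'\rangle=\left[(\mathcal A-\mathcal C)G_A+U\right]\Phi f_t|1'\rangle\,.
\label{res}
\end{equation}
Apply Eq.~\eqref{taylor} to the four distances in $A-C$. The constant and linear terms cancel, leaving $|A-C|\lesssim B^2/Y$. All moments of $B$ in $\Phi$ are finite, so Hardy's inequality bounds the norm of Eq.~\eqref{res} by a multiple of $\sqrt\epsilon\,\|\bm pf_t\|$. This is constant in time and of order $\epsilon^{5/6}\sim N^{-1/3}\omega$. Integration in time proves Eq.~\eqref{free}.

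It follows that the characteristic function of $(H-E_0)/\omega$ in $X'$ converges to that of $p^2/2\mu_R\omega$ in $f_0$. The density of the latter is Eq.~\eqref{shape}. The limiting distribution function is continuous, so the distribution functions converge uniformly. This proves the last statement.

For $N=3$, $M=1836$ MeV, $m=315$ MeV and $\lambda=0.1653\,\text{GeV}^2$~\cite{SB}, one finds $z_1\omega\approx0.22$ GeV. The levels of Ref.~\cite{GDS2} lie about $0.12$--$0.13$ GeV above the model's $D\bar D^\ast$ threshold~\cite{Meng}. The scale agrees, but the corrections are not small.

\medskip
\noindent\emph{A color excitation without freezing}.\,---\,
From now on $N=3$. We call a state color excited if its color is orthogonal to the lowest eigenvector of $V$ \emph{at each configuration}. This is the local form of the definition in Ref.~\cite{GDS2}. Let $V_+$ be the upper eigenvalue of $V$. We first construct an exact classical orbit in the potential $\lambda V_+$, similar to Langmuir's double-circle model of helium~\cite{Langmuir}.

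Use $\bm x=\bm r_1-\bm r_3$, $\bm y=\bm r_4-\bm r_2$ and $\bm\rho=(\bm r_2+\bm r_4-\bm r_1-\bm r_3)/2$. Their masses are $M/2$, $m/2$ and $\mu_\rho=2Mm/(M+m)$, and
\begin{equation}
A=|\bm x|+|\bm y|\,,\qquad B=\sum_\pm\left|\bm\rho\pm\tfrac12(\bm x-\bm y)\right|,\qquad C=\sum_\pm\left|\bm\rho\pm\tfrac12(\bm x+\bm y)\right|.
\label{ABC}
\end{equation}
Take $\bm x=\bm y=\xi\rho\,\hat{\bm z}$ with $\bm\rho\perp\hat{\bm z}$. This is a rectangle with $(A,B,C)=2\rho\,(\xi,1,d)$, where $d=\sqrt{1+\xi^2}$. By Eq.~\eqref{V}, the vector $\sqrt8\,|8\rangle-s|1\rangle$ has eigenvalue $2\nu\rho$ if
\begin{equation}
\nu=\xi+(d-1)/s\,,\qquad 8\nu=7+2d-\xi+s(d-1)\,.
\end{equation}
The expectation values of the color matrices in this vector are
\begin{equation}
(g_A,g_B,g_C)=\frac{(s^2-1,\;7-2s,\;2+2s)}{8+s^2}\,.
\end{equation}
By the Feynman-Hellmann theorem, the forces on $\bm x$ and $\bm y$ vanish when $g_A+g_C\xi/d=0$, that is, when $\xi/d=(1-s)/2$. Eliminating $\nu$ and $\xi$ gives $d=2(8-s)/(16-11s)$. The relation $d^2=1+\xi^2$ then becomes
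\begin{equation}
(16-11s)^2=(8-s)^2(3-s)(1+s)\,.
\end{equation}
The difference of the two sides changes sign between $s=0.160$ and $s=0.161$. At this root,
\begin{equation}
\xi\approx0.46\,,\qquad d\approx1.10\,,\qquad 2\nu\approx2.19\,,\qquad P_8=\frac{8}{8+s^2}\approx0.9968\,,
\end{equation}
where $P_8$ is the octet--octet probability. The eigenvalue exceeds the diagonal entry $A$, so it is $V_+$ and it is simple. The force on $\bm\rho$ is radial and of size $2\nu\lambda$. The rectangle therefore rotates rigidly about $\hat{\bm z}$, for any masses, with
\begin{equation}
\rho_L=\left(\frac{L^2}{2\nu\lambda\mu_\rho}\right)^{1/3},\qquad
\Omega=\frac{L}{\mu_\rho\rho_L^2}\,,\qquad
E_L^{+}=\frac32\left[\frac{(2\nu\lambda L)^2}{\mu_\rho}\right]^{1/3}.
\end{equation}

\noindent\textbf{Result 2.} \emph{There are wave packets of mean energy $[1+o(1)]E_L^+$ with the following property as $L\to\infty$. Under $H$, uniformly for $\Omega|t|\le n_L$, they concentrate within $o(\rho_L)$ of the rotating rectangle, their probability of being color excited tends to one, and their octet--octet probability tends to $P_8$. One may take (i) $n_L=a\ln L$ with some $a>0$, for all masses; and (ii) any $n_L=o(L^{1/8})$, if $M/m$ exceeds a finite constant.}
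\smallskip

The proof uses Hagedorn's wave packets~\cite{Hagedorn}. Measure lengths in $\rho_L$, times in $1/\Omega$ and energies in $L\Omega$, and use mass-weighted coordinates $Q$. The effective Planck constant is $\hbar=1/L$, and near the orbit $Q_t$ the term $W$ is $O(\hbar^{4/3})$. Let $\mathcal V$ and $\mathcal V_+$ be the rescaled $\lambda V$ and $\lambda V_+$, and $\chi_+$ the real unit eigenvector. All three are smooth near the orbit.

Let $\varphi_t$ be the Gaussian centered on the orbit, of initial width $\sqrt\hbar$, that evolves with the second-order Taylor polynomial of $\mathcal V_+$ about $Q_t$. Its position and momentum widths are $\lesssim\sqrt\hbar\,\Lambda(t)$, where $\Lambda\ge1$ is the norm of the linearized classical flow. With a smooth cutoff $j$ equal to one near zero, and a fixed spin vector, put
\begin{equation}
\Xi_t=j(Q-Q_t)\,\varphi_t\left[\chi_++i\hbar\,(\mathcal V-\mathcal V_+)^{-1}(\dot Q_t\cdot\nabla)\chi_+\right].
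\end{equation}
The inverse is well defined because $\nabla\chi_+\perp\chi_+$.

In the Schr\"odinger equation, the second term cancels the nonadiabatic term $i\hbar\varphi_t\dot Q_t\cdot\nabla\chi_+$. The Taylor remainder contributes $O(\hbar^{3/2}\Lambda^3)$, the momentum spread and the cutoff contribute $O(\hbar^{3/2}\Lambda)$, and $W$ contributes $O(\hbar^{4/3})$. The remaining terms are smaller. Dividing by $\hbar$ and integrating, the exact solution starting at $\Xi_0$ differs in norm from $\Xi_t$ by
\begin{equation}
\lesssim L^{-1/3}|t|+L^{-1/2}\left|\int_0^t\Lambda^3\,dt'\right|.
\label{error}
\end{equation}
In the rotating frame the linearized flow has constant coefficients, so $\Lambda$ grows at most exponentially. This proves (i). For (ii), by Eq.~\eqref{error}, it suffices to show that $\Lambda\lesssim1+|t|$.

Label the radial, tangential and axial components by $1,2,3$. Each function in Eq.~\eqref{ABC} is invariant when $(x_1,x_2,y_1,y_2,\rho_3)$ change sign together. These five odd variables therefore decouple, at linear order, from the four even ones.

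In the even variables, separating the rotation angle leaves the potential $L^2/2\mu_\rho\rho^2+\lambda V_+$. Now $V_+\ge g_AA+g_BB+g_CC$, with equality on the orbit. Near the orbit, $A$ is linear in $(x_3,y_3,\rho)$, and the Hessian of $g_BB+g_CC$ is positive except along dilations. Along dilations the centrifugal term is strictly convex. The equilibrium is thus a nondegenerate minimum. Only the angle can drift, and at most linearly.

In the odd variables the first derivatives of $A,B,C$ vanish, so the Hessian of $V_+$ equals that of $g_AA+g_BB+g_CC$. Put
\begin{equation}
k=\frac{g_C}{g_Bd+g_C}\approx0.24<\frac14\,,\qquad \eta=\frac{k\xi^2}{d^2}<\frac1{20}\,.
\end{equation}
The linearized equations depend continuously on $m/M$. At $m/M=0$ the vector $\bm x$ moves freely, which gives a double root $\zeta=1$ for the squared frequency $\zeta$. The other roots come from
\begin{equation}
\ddot y_1-2\dot y_2=(1+2k-\eta)y_1+\frac{2\eta}{\xi}\rho_3\,,\qquad
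\ddot y_2+2\dot y_1=2ky_2\,,\qquad
\ddot\rho_3=-(1-\eta)\rho_3+\frac{\eta}{2\xi}y_1\,,
\end{equation}
whose characteristic polynomial is
\begin{equation}
\Delta(\zeta)=\left[(\zeta+1+2k-\eta)(\zeta+2k)-4\zeta\right](\zeta-1+\eta)-\eta(k-\eta)(\zeta+2k)\,.
\end{equation}
One has $\Delta(0)<0$, $\Delta(\tfrac34)\ge\tfrac3{80}-\tfrac1{64}>0$ and $\Delta(1)=\eta(2k^2+5k-2)<0$. So there are three simple positive roots, all different from 1, and they persist for small $m/M$.

Of the two roots near 1, one equals 1 for all masses, because tilting the rotation axis gives another solution. The last root is then real, since the full quintic has real coefficients. All frequencies are real and at most double, so $\Lambda\lesssim1+|t|$. This completes the proof. We have not computed the critical mass ratio, and do not claim that charm or bottom reaches it.

\medskip
\noindent\emph{Diquark--antidiquark excitations}.\,---\,
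A much longer lifetime can be proved, for all masses, when the color is $\bar3\otimes3$. Let $\bm r=\bm r_2-\bm r_1$ and $\bm r'=\bm r_4-\bm r_3$. Let $\bm R$ run from the center of mass of $\bar c\bar q$ to that of $cq$. Then $T=T_R+T_w$, where $\bm R$ has mass $\mu_R$ and $\bm r,\bm r'$ have mass $\mu=Mm/(M+m)$. Put $w^2=r^2+r'^2$ and $\tau=(M-m)/(M+m)$. For a unit vector $\bm n$, let $e_\ast$ be the lowest eigenvalue of
\begin{equation}
h_{\bm n}=T_w+\tfrac12(v_{12}+v_{34})+\tfrac12\lambda\tau\,\bm n\cdot(\bm r-\bm r')\,.
\label{stark}
\end{equation}
This is a sum of two-body problems, and it is confining because $\tau<1$.

\smallskip
\noindent\textbf{Result 3.} \emph{For all masses and large $L$, there are normalized states $\Psi_L$ of orbital angular momentum $L$, and energies $E_L$, such that}
\begin{align}
&\|(H-E_L)\Psi_L\|\le e^{-[\gamma-o(1)]L}\,,&&\gamma=\frac\pi2\left(1-\sqrt{\frac{2M}{2M+m}}\right),\label{life}\\
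&E_L=\mathcal E_L+e_\ast+o(1)\,,&&\mathcal E_L=\frac32\left(\frac{\lambda^2L^2}{\mu_R}\right)^{1/3}.\label{mass}
\end{align}
\emph{Their $\bar3\otimes3$ probability tends to one. In probability, $w$ stays bounded and $R/R_L\to1$, where $R_L=(L^2/\lambda\mu_R)^{1/3}$.}
\smallskip

Since $\|e^{-i(H-E_L)t}\Psi_L-\Psi_L\|\le|t|\,\|(H-E_L)\Psi_L\|$, the lifetime is at least exponential in $L$, with every fall-apart channel included.

The key step is a bound on the full color matrix. Let $\bm\ell=\bm R+\frac\tau2(\bm r-\bm r')$ join the midpoints of the two diquarks, and let $P_6$ project on $6\otimes\bar6$. We claim that
\begin{equation}
V\ge\ell+\tfrac12(r+r')+\tfrac16\,\ell P_6\qquad\text{if }w\le\ell\,.
\label{key}
\end{equation}
By Eq.~\eqref{taylor}, $e_A=A-2\ell$ and $e_B=B-2\ell$ are non-negative, and $e=e_A+e_B\le w^2/2\ell\le\ell/2$. In the basis $(\bar3\otimes3,\,6\otimes\bar6)$, the difference of the two sides of Eq.~\eqref{key} is
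\begin{equation}
\begin{pmatrix}\frac14e&\frac{3}{4\sqrt2}(e_A-e_B)\\[2pt] \frac{3}{4\sqrt2}(e_A-e_B)&\frac58e+\frac43\ell-\frac34C\end{pmatrix}.
\end{equation}
As $C\le\sqrt2\,\ell$, we have $\frac43\ell-\frac34C>\frac14\ell\ge\frac12e$. The product of the diagonal entries is then at least $\frac9{32}e^2\ge\frac9{32}(e_A-e_B)^2$, which proves the claim.

Introduce $I=\mu_RR^2+\mu w^2$ and the angles
\begin{equation}
\tan\phi=\sqrt{\mu/\mu_R}\;w/R\,,\qquad\tan\phi_0=\sqrt{m/2M}\,.
\end{equation}
The cone $\phi\le\phi_0$ is the region $(1+\tau)w\le R$. There $\ell\ge R-\tau w\ge\max(w,R/2)$, and every quark--antiquark distance is at least $\ell-w/\sqrt2\ge R/7$. Using $\ell\ge R+\frac\tau2\hat{\bm R}\cdot(\bm r-\bm r')$ in Eq.~\eqref{key}, we obtain in the cone
\begin{equation}
V\ge R+\frac{1-\tau}{2}\,w=\sqrt{I/\mu_R}\;u(\phi)\,,\qquad u(\phi)=\frac{\cos(\phi_0-\phi)}{\cos\phi_0}\,.
\label{cone}
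\end{equation}
The function $u$ increases from $u(0)=1$, and this rise produces the barrier.

We work with orbital angular momentum $L$ and $L_z=L$. Then $L|\psi|\le R|\nabla_R\psi|+w|\nabla_{r,r'}\psi|$, and the Cauchy-Schwarz inequality gives
\begin{equation}
T_R+\delta T_w\ge\frac{L^2}{2(\mu_RR^2+\mu w^2/\delta)}\qquad(\delta>0)\,.
\label{cent}
\end{equation}
In particular, $T\ge L^2/2I$. We also need, for $\alpha,\alpha'>0$,
\begin{equation}
\min_{R>0}\left(\frac{\alpha L^2}{2\mu_RR^2}+\alpha'\lambda R\right)=(\alpha\alpha'^2)^{1/3}\,\mathcal E_L\,.
\label{min}
\end{equation}

Impose Dirichlet conditions on $\mathcal O=\{\phi<\phi_0\}\cup\{I<9\}$, in fixed units, keeping both color channels. By Eq.~\eqref{cone} the spectrum is discrete. Let $E_L$ be the lowest eigenvalue and $\psi$ a normalized eigenfunction. The rest of the proof has three steps.

(i) \emph{Upper bound on the energy.} Take the $\bar3\otimes3$ trial function $Y_{LL}(\hat{\bm R})R^{-1}F(R)\chi(\bm r,\bm r';\hat{\bm R})$. Here $F$ is a bump of width $L^{1/6}$ at $R_L$. The function $\chi$ is a real, smooth, normalized, compactly supported approximation to a ground state of $h_{\hat{\bm R}}$, invariant under simultaneous rotations of its arguments.

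The angular cross terms in $T_R$ vanish because $\chi$ is real and normalized, and the angular derivatives of $\chi$ cost $O(R_L^{-2})$. The diagonal element of $V$ is $\ell+\frac12C+O(1/R)$. By Eq.~\eqref{taylor}, the mean energy is $\mathcal E_L+\langle\chi|h_{\hat{\bm R}}|\chi\rangle+O(L^{-1/3})$. Hence $E_L\le\mathcal E_L+e_\ast+o(1)$.

(ii) \emph{Decay in the barrier.} We follow Agmon~\cite{Agmon}. In mass-weighted coordinates $|\nabla\phi|^2=1/I$, so for bounded Lipschitz $f(\phi)$ the eigenvalue equation gives
\begin{equation}
\langle f\psi|H-E_L|f\psi\rangle=\langle\psi|f'^2/2I|\psi\rangle\,.
\label{ims}
\end{equation}
Fix a small $\beta>0$ and take $f=j_1e^{Lg}$. The function $j_1$ rises from 0 to 1 on $[\beta/2,\beta]$. The function $g$ has $g(0)=0$, with $g'=(1-\beta)\sqrt{1-u^{-2}}$ on $[\beta,\phi_0]$ and $g'=0$ elsewhere. Then $f'^2=j_1'^2+L^2g'^2f^2$.

On $[\beta/2,\phi_0]$ we have $(1-g'^2)u^2\ge1+\beta(u^2-1)>1$. For small $\delta$ it follows that $(1-2\delta-g'^2)u^2\ge(1+\delta)^3$ there. Equations~\eqref{cone} and~\eqref{min} give
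\begin{equation}
(1-2\delta-g'^2)\frac{L^2}{2I}+\lambda V\ge(1+\delta)\,\mathcal E_L
\end{equation}
on the support of $f\psi$ inside the cone. In the rest of $\mathcal O$ this also holds for large $L$, because $I<9$, $g'=0$ and $V\ge0$. Insert it in Eq.~\eqref{ims}, using one fraction $\delta T$ to absorb $W$. With step (i) we obtain, for large $L$,
\begin{equation}
\delta\langle f\psi|T|f\psi\rangle+\|f\psi\|^2\le\langle\psi|j_1'^2/2I|\psi\rangle\lesssim\langle\psi|T|\psi\rangle/L^2\lesssim1\,.
\end{equation}
Thus $\psi$ and $\nabla\psi$ have norm $\lesssim e^{-Lg(\phi_1)}$ on any region $\phi\ge\phi_1>\beta$. For the gradient we have used $T\ge L^2/2I$ once more.

Choose a smooth, rotation-invariant cutoff $J$ supported in $\mathcal O$, with bounded first and second derivatives, equal to one where $\phi\le\phi_0-\beta$ or $I\le1$. Then $J\psi$ lies in the domain of the unrestricted $H$, and $(H-E_L)J\psi=[T,J]\psi$ has norm $\lesssim e^{-Lg(\phi_0-\beta)}$. As $\beta\to0$,
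\begin{equation}
g(\phi_0-\beta)\to\int_0^{\phi_0}\sqrt{1-\frac{\cos^2\phi_0}{\cos^2\theta}}\;d\theta=\frac\pi2(1-\cos\phi_0)=\gamma\,.
\end{equation}
Taking $\Psi_L=J\psi/\|J\psi\|$, with $\beta$ decreasing slowly enough in $L$, proves Eq.~\eqref{life}.

(iii) \emph{Lower bound and structure.} Fix a small $\delta$. By step (ii) and Eq.~\eqref{ims}, cutting $\psi$ off to the narrow cone $w\le\delta^2R$ changes its norm and mean energy by $o(1)$. There $\tilde R=(R^2+\mu w^2/\delta\mu_R)^{1/2}$ satisfies $\tilde R\le R+\delta w\le2R$. The terms of $W$ that join the two diquarks are $\lesssim1/\tilde R$, so they are bounded by $L/2\mu_R\tilde R^2+O(1/L)$. Equations~\eqref{key} and~\eqref{cent} then give, in this cone,
\begin{equation}
H\ge\frac{L^2-L}{2\mu_R\tilde R^2}+\lambda\tilde R\left(1+\frac{P_6}{24}\right)
+\left[h_{\hat{\bm R}}-\delta(T_w+\lambda w)\right](1-P_6)-O(1)P_6-O(1/L)\,.
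\label{lower}
\end{equation}
In the sextet channel, the internal Coulomb and hyperfine terms have been absorbed by $(1-\delta)T_w$.

By Eq.~\eqref{min}, the first two terms are at least $\mathcal E_L-o(1)$ in the triplet channel, and at least $1.02\,\mathcal E_L$ in the sextet channel. The lowest eigenvalue of the square bracket tends to $e_\ast$ as $\delta\to0$. Together with step (i), this proves Eq.~\eqref{mass}.

It also shows that the first two terms together, and the square bracket, exceed their minima by $O(1)$ on average. Hence the sextet probability tends to zero, $w$ is bounded in probability, and $\tilde R/R_L$ and $R/R_L$ tend to one in probability. This completes the proof of Result 3.

The last term of Eq.~\eqref{stark} is absent from models with rigid diquarks. It arises because the string pulls on the midpoint of a diquark, which is not its center of mass. For $M>m$ it strictly lowers $e_\ast$: the unpolarized ground state has the same mean energy with this term, but is no longer an eigenstate. This shift does not vanish at large separation.

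\medskip
\noindent\emph{Connection with production}.\,---\,
We model the comovers as a homogeneous, isotropic random gluon field with a short correlation time~\cite{Akamatsu} and spatial correlator $\mathcal K(r)$. The initial breakup rate of a color singlet is $\Gamma=\sum_{i,j}\langle t_i^at_j^a\,\mathcal K(r_{ij})\rangle$. Since $\sum_it_i^a=0$ on singlets,
\begin{equation}
\Gamma=\sum_{i<j}\langle G_{ij}\,\Gamma_0(r_{ij})\rangle\,,\qquad\Gamma_0(r)=2C_F[\mathcal K(0)-\mathcal K(r)]\,.
\end{equation}
Suppose that the dipole rate $\Gamma_0$ increases to a finite limit $\Gamma_\infty$. A hadro-charmonium $X(3872)$, of color $|1\rangle$, then has $\Gamma=\langle\Gamma_0(r_{13})+\Gamma_0(r_{24})\rangle\le2\Gamma_\infty$. In their respective limits, Results 1--3 give
\begin{equation}
\Gamma_{X'}\to\Gamma_D+\Gamma_{D^\ast}\,,\qquad
\Gamma_{\text{rectangle}}\to2\Gamma_\infty\,,\qquad
\Gamma_{\Psi_L}=\Gamma_\infty+\tfrac12\langle\Gamma_0(r)+\Gamma_0(r')\rangle+o(1)\,.
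\end{equation}
The second limit holds because all six distances diverge and $G_A+G_B+G_C=1$.

In this medium model, the true color excitation therefore breaks up at least as fast as the $X(3872)$, as Ref.~\cite{GDS2} expected. The reason is that its quarks are far apart, whereas that work appealed to their being close. The frozen state has the additive rate used for a loosely bound molecule~\cite{BHIJ}.

\medskip
\noindent\emph{Epilogue}.\,---\,
The quark model of Refs.~\cite{GDS1,GDS2} has long-lived excited $c\bar cq\bar q$ states when no constraint is placed on color. Octet--octet color and diquark--antidiquark clustering occur in two different families, for which we have obtained masses, shapes, breakup rates and lower bounds on lifetimes. The frozen $1^{++}$ state belongs to neither. It is not an eigenstate, and for many colors it dissolves into $D\bar D^\ast$.

These results have limits. Result 1 does not exclude a resonance near 4.0 GeV for $N=3$. Results 2 and 3 concern large $L$, so they do not produce a $1^{++}$ state, and they bound lifetimes without locating resonance poles. For the charm masses above $\gamma\approx0.063$, so Eq.~\eqref{life} gives no useful width at low spin. Finally, Eq.~\eqref{H} is nonrelativistic and has no pair creation, so our bounds cover fall-apart decays only.

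\end{document}
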